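\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{\sc Definition}[section]
\newtheorem{ex}[df]{\sc Example}
\newtheorem{pr}[df]{\sc Proposition}
\newtheorem{thm}[df]{\sc Theorem}
\newtheorem{co}[df]{\sc Corollary}
\newtheorem{re}[df]{\sc Remark}
\newtheorem{lem}[df]{\sc Lemma}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\f}{{\bf f}}
\newcommand{\m}{{\bf m}}
\newcommand{\ot}{\otimes}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{Products, Koszul duality and almost free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hfil{Math. Sub. Class.: Primary 55N91; Secondary 13D02, 55P62}
\vskip 10pt

Suppose a torus of rank $r$ acts almost freely on a finite complex $X$.
From the Koszul dual of its chains we extract degrees
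$0=d_0<d_1<\dots<d_r$ in which $X$ has rational cohomology. We determine
exactly which sequences occur: they are those with $d_j\equiv j$ mod $2$ and
$d_{i+j}\le d_i+d_j$. Subadditivity yields a lower bound for the total Betti
number which is exponential in $r$, with a rate depending only on one scale
invariant ratio. We also decide when the Iyengar--Walker cone of a bivector
comes from an action.

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $r$. All coefficients are
rational. Goresky, Kottwitz and MacPherson \cite{GKM} showed that the
ordinary and the equivariant cochains of a $G$--space are Koszul dual modules
over $H_*(G)$ and $H^*(BG)$. Maszczyk and Weber \cite{MW} formulated this
duality for abstract differential modules over a reductive Lie algebra; see
also \cite{AM}. The duality does not tell which modules come from spaces. The
best known instance of that question is Halperin's toral rank conjecture
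\cite{Ha}: if $G$ acts almost freely on a finite complex $X$, then
$\dim H^*(X)\ge 2^r$.

The corresponding statement for modules is false, as Iyengar and Walker
\cite{IW} discovered. It is true in characteristic two, by a recent theorem
of VandeBogert \cite{V}. Walker \cite{W} proved it for resolutions, which
settles the case of a formal orbit space, see \cite{AZ}. For general actions
the published bounds known to us are linear in $r$ (\cite{AP}, \cite{Am}).
Zoller \cite{Z} obtained bounds which also involve $\dim X$. A proof of the
conjecture must use the cup product, and so one wants to know what the
product forces on the underlying module.

We answer this question completely for one natural invariant. It is enough to
treat a maximal torus $T\subset G$. In \S3 we define the {\it Koszul degrees}
$d_0,\dots,d_r$ of an action. They satisfy $H^{d_j}(X)\neq0$.

\medskip\noindent{\sc Theorem A.} {\it A sequence of integers
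$0=d_0,d_1,\dots,d_r$ is the sequence of Koszul degrees of an almost free
$T$--action on a connected finite complex if and only if it is strictly
increasing, $d_j\equiv j$ mod $2$, and
$$d_{i+j}\le d_i+d_j\qquad\mbox{for}\quad i+j\le r\,.$$}

Only the last condition depends on the product. We use it to estimate Betti
numbers. Let $a_j$ be the least degree from which the unit can be reached by
$j$ successive components of the equivariant differential. The {\it spread}
of the action is $C=\max(1,d_1/a_1,\dots,d_r/a_r)$; see \S6.

\medskip\noindent{\sc Theorem B.} {\it For every almost free $T$--action on a
connected finite complex $X$
$$\dim H^*(X)\ge\frac1{3r}\exp\Big(\frac r{24\,C\ln 2C}\Big)\,.$$
If $X$ has cohomology in $r+s$ positive degrees, then also
$$\dim H^*(X)\ge\frac{e^{r/17}}{3r\,(3\dim X)^s}\,.$$}

The first bound involves neither $\dim X$ nor any formality assumption. We do
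not prove Halperin's conjecture. Nor do we obtain a uniform exponential
bound, since the spread can be arbitrarily large.

The complexes of Iyengar and Walker violate subadditivity. The cancellation
on which they are built nevertheless does occur for spaces. We show in \S5
that their cone, formed over a quotient $S/I$ of $S=H^*(BT)$, comes from an
action exactly when the ideal $I$ is coisotropic.

Several ingredients are borrowed. Mapping Koszul complexes into the
equivariant model is a method of Carlsson and of Allday and Puppe \cite{AP}.
The existence of $r+1$ degrees with nonzero cohomology is known, and Lemma
\ref{descent} is a form of the class inequality of \cite{ABI}. For
resolutions of Artinian quotients of $S$, an inequality of the form
$d_r\le d_j+d_{r-j}$ is due to Eisenbud, Huneke and Ulrich \cite{EHU}. The
pure resolutions of \S4 come from \cite{EFW} and \cite{ES}. The line bundles
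of \S6, and the idea of pairing them with free complexes, are those of
Eisenbud and Schreyer \cite{ES}; compare \cite{EE}. Boij--S\"oderberg theory
was applied to the toral rank in \cite{Z}.

\section{The model}

Let $T$ be a torus of rank $r\ge1$. Put $S=H^*(BT)=\Q[x_1,\dots,x_r]$ with
$\deg x_i=2$, and $\m=(x_1,\dots,x_r)$. Let $X$ be a connected finite
$T$--CW complex with finite stabilizers. Then $H_T^*(X)=H^*(X/T)$ is finite
dimensional.

The Borel construction has a relative Sullivan model $A$, which is a
commutative dg algebra over $S$ (\cite{FHT}, \S15). As a dg $S$--module, $A$
is homotopy equivalent to the minimal Hirsch--Brown model (\cite{AP})
$$F=(S\ot H^*(X),D)\,,\qquad DF\subset \m F\,.$$
It is unique up to isomorphism. The components of $D$ represent the action of
$H_*(T)$ and the higher operations of \cite{GKM}. Set
$$F_{\le d}=S\ot H^{\le d}(X)\,.$$
This is the submodule generated by all elements of degree at most $d$. Since
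$D$ has degree $1$ and $\m$ starts in degree $2$, we have
$DF_{\le d}\subset F_{\le d-1}$. Moreover $F_{\le0}=S\cdot1$.

Transporting the product of $A$ we get an $S$--linear chain map
$\mu:F\ot_SF\to F$ of degree zero with $\mu(1\ot1)=1$. For degree reasons
\begin{equation}\label{mult}
\mu(F_{\le a}\ot_SF_{\le b})\subset F_{\le a+b}\,.
\end{equation}
No other property of $\mu$ will be used.

\begin{re}\label{real}\rm Conversely, let $A$ be a commutative dg algebra
over $S$ with $H^0(A)=\Q$, $H^1(A)=0$ and $\dim H^*(A)<\infty$. By Sullivan's
realization theorem (\cite{FHT}, \S17 and \S9) it is a model of a simply
connected finite complex $B$. After multiplying the $x_i$ by a positive
integer we may assume that they are integral classes on $B$. They then define
a principal $T$--bundle $X\to B$ whose equivariant model is $A$. The
rescaling is an automorphism of $S$ and affects none of the statements below.
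\end{re}

\section{Koszul degrees}

For a regular sequence $\f=(f_1,\dots,f_j)$ of homogeneous elements of $\m$
let
$$K(\f)=S\ot\Lambda(y_1,\dots,y_j)\,,\qquad dy_i=f_i\,,\quad
\deg y_i=\deg f_i-1\,.$$
We write $\f^N=(f_1^N,\dots,f_j^N)$. Let $E$ be a nonnegatively graded dg
$S$--module with a distinguished cocycle $1\in E^0$. A chain map of
$S$--modules $K(\f)\to E$ of degree zero is {\it unital} if $1\mapsto1$.
There are unital maps $K(\f^{N+1})\to K(\f^N)$, given by $y_i\mapsto f_iy_i$.

\begin{df}\rm The module $E$ {\it has property} $(K_j)$ if for every $\f$ of
length $j$ there is a unital map $K(\f^N)\to E$ for some $N$. For
$0\le j\le r$ the {\it Koszul degree} $d_j$ is the least $d\ge0$ such that
$F_{\le d}$ has $(K_j)$.
\end{df}

These numbers are finite. Indeed, take $N$ so large that $H^*(F)$ vanishes in
degrees $\ge2N$. Define a unital map $K(\f^N)\to F$ on the monomials in the
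$y_i$ by induction on their length. Each obstruction is a cocycle of degree at
least $2N$, hence a coboundary. Clearly $d_0=0$.

\begin{lem}\label{descent} Let $1\in E'\subset E$ be a dg submodule such that
$Q=E/E'$ is free with zero differential. If $j<r$ and $E$ has $(K_{j+1})$,
then $E'$ has $(K_j)$.
\end{lem}

\pf For $\f$ regular of length $j$, evaluation on $y_1\cdots y_j$ gives an
isomorphism
\begin{equation}\label{hom}
H^*\big(\Hom_S(K(\f),Q)\big)\simeq Q/\f Q\,,
\end{equation}
which raises degrees by $\deg(y_1\cdots y_j)$. A unital map
$\phi:K(\f)\to E$ defines a class $[\phi]$ on the left. If $[\phi]=0$, lift a
null-homotopy to $h:K(\f)\to E$. Then $\phi-Dh-hd$ takes values in $E'$. It
is unital, because $h(1)$ has degree $-1$.

Now extend a given $\f$ to a regular sequence $(\f,f_{j+1})$. After passing
to powers we have a unital map $\psi:K(\f,f_{j+1})\to E$. Let $\phi$ be its
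restriction to $K(\f)$. The map $a\mapsto\psi(y_{j+1}a)$ is a null-homotopy
of $f_{j+1}\phi$. Since $f_{j+1}$ acts injectively on $Q/\f Q$, we get
$[\phi]=0$.\eop

\begin{pr}\label{nec} The Koszul degrees are strictly increasing. They
satisfy $H^{d_j}(X)\ne0$, $d_j\equiv j$ mod $2$ and $d_{i+j}\le d_i+d_j$ for
$i+j\le r$.
\end{pr}

\pf The module $F_{\le0}=S$ has zero differential, so it does not have
$(K_j)$ for any $j\ge1$. Thus $d_j>0$ for $j\geq1$. Lemma \ref{descent},
applied to $F_{\le d-1}\subset F_{\le d}$ with $d=d_{j+1}$, gives
$d_j<d_{j+1}$.

Let $j\ge1$ and $d=d_j$. By minimality of $d$, some unital map
$\phi:K(\f)\to F_{\le d}$ has a nonzero class in (\ref{hom}), where
$Q=S\ot H^d(X)$. Hence $Q$ is nonzero in the degree of $y_1\cdots y_j$. It
follows that $H^d(X)\neq0$ and $d\equiv j$ mod $2$.

Finally split a regular sequence of length $i+j$ as $(\f,{\bf g})$, with
parts of lengths $i$ and $j$. Both parts are regular. For large $N$, formula
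(\ref{mult}) gives a unital map
$$K(\f^N,{\bf g}^N)=K(\f^N)\ot_SK({\bf g}^N)\longrightarrow
F_{\le d_i}\ot_SF_{\le d_j}\stackrel\mu\longrightarrow F_{\le d_i+d_j}\,.$$
\eop

Monotonicity and subadditivity together say that
\begin{equation}\label{sub}
d_j\le d_{i_1}+\dots+d_{i_t}\qquad\mbox{whenever}\quad j\le i_1+\dots+i_t\,.
\end{equation}
To see this, decrease the indices on the right until their sum is $j$. Since
$\lceil r/j\rceil\le 2r/j$, we obtain in particular
\begin{equation}\label{chord}
d_j+j\ \ge\ \frac j{2r}\,(d_r+r)\qquad\mbox{for}\quad 1\le j\le r\,.
\end{equation}

\section{Realization}

The next proposition completes the proof of Theorem A.

\begin{pr} Let $0=d_0<\dots<d_r$ be subadditive, with $d_j\equiv j$ mod $2$.
Then there is a free $T$--action on a connected finite complex with these
Koszul degrees.
\end{pr}

\pf If $d_1=1$, then $d_j=j$ for all $j$, and $X=T$ will do. Assume
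$d_1\ge3$. The integers $e_j=(d_j+j)/2$ are strictly increasing. By
\cite{EFW} or \cite{ES} there is a nonzero graded $S$--module of finite
length with a free resolution
$$P:\quad S\ot W_0\longleftarrow S\ot W_1\longleftarrow\dots\longleftarrow
S\ot W_r\,,$$
whose $j$-th map has entries of polynomial degree $e_j-e_{j-1}$. Placing
$W_j$ in degree $d_j$ turns $P$ into a dg module. Choose $w\in W_0$ and a
linear form $\lambda$ on $W_0$ with $\lambda(w)=1$. Let
$$A_0=S\ot\Lambda(W_1\oplus\dots\oplus W_r)$$
be the free graded commutative $S$--algebra. Its differential is given on
generators by that of $P$, with $W_0$ sent to scalars by $\lambda$. There is
a chain map $P\to A_0$ with $w\mapsto1$. The differential of $A_0$ takes
values in $\m A_0$. Let $(A_0)_{\le d}$ be the submodule generated in degrees
at most $d$.

We claim that $d_j$ is the least $d$ for which $(A_0)_{\le d}$ has $(K_j)$.
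For large $N$ the elements $f_i^N$ kill the module resolved by $P$. By the
comparison theorem there is a map of complexes $K(\f^N)\to P$ with
$1\mapsto w$. It lands in $S\ot(W_0\oplus\dots\oplus W_j)$. Hence
$(A_0)_{\le d_j}$ has $(K_j)$.

For the other direction let $j\ge1$. Give $W_i$ weight $i$ and $S$ weight
$0$. The differential lowers weight by one. By (\ref{sub}), a monomial of
weight at least $j$ has degree at least $d_j$. Therefore $(A_0)_{\le d_j-1}$
lies in weights $0,\dots,j-1$. Filter it by weight. If it had $(K_j)$, then
$j-1$ applications of Lemma \ref{descent} would show that its weight zero
part $S$ has $(K_1)$. This is false, and the claim follows.

It remains to make the cohomology finite. Put $A=A_0/J$, where $J$ consists
of the elements of degree at least $d_r+3$. We have $A^0=\Q$ and $A^1=0$, so
$A$ comes from a free action by \ref{real}. The Koszul complex shows that
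$J\ot^L_S\Q$ has no cohomology below degree $d_r+3$. Lift $A_0\to A$ to a map
$A_0\to F$, where $F$ is the minimal model of the module $A$. This map is
bijective on generators of degree at most $d_r+1$. Thus
$F_{\le d}\simeq(A_0)_{\le d}$ for $d\le d_r$.\eop

\section{Example -- the cone of a bivector}

Let $I\subset\m$ be a homogeneous ideal such that $Q=S/I$ is finite
dimensional. The commutative dg algebra
$$\widetilde Q=S\ot Q\ot\Lambda(z_1,\dots,z_r)\,,\qquad
dz_i=x_i\ot1-1\ot x_i\,,$$
is an $S$--free resolution of $Q$. Denote the augmentation by
$\epsilon:\widetilde Q\to Q$. A constant bivector $\omega=(\omega_{ij})$ acts
on $\Lambda(z_1,\dots,z_r)$ by contraction, so that
$\omega(z_iz_j)=\omega_{ij}$. This operation commutes with $d$. Define
$$M(I,\omega)=\widetilde Q\oplus\eta\widetilde Q\,,\qquad\deg\eta=3\,,\qquad
D(a+\eta b)=da+\eta(\omega a-db)\,.$$
Its cohomology is $Q\oplus\eta Q$.

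\begin{ex}\rm Let $r=2n$, let $\omega$ be nondegenerate and take $I=\m$. This
is the complex of \cite{IW}. The generators of its minimal model are the
kernel and the cokernel of $\omega$ on $\Lambda(z_1,\dots,z_r)$. By the
Lefschetz decomposition there are $2\binom{r+1}n$ of them, which is less than
$2^r$ for $r\ge8$. They lie in degrees $0,\dots,n$ and $n+3,\dots,2n+3$. Here
$d_1=1$. If the module came from an action, Proposition \ref{nec} would give
$d_{n+1}=n+1$, but there is no generator in this degree. Compare \cite{RS}
for the non-realizability of the analogous complexes for finite groups.
\end{ex}

The bivector defines a Poisson bracket
$\{f,g\}=\sum_{i,j}\omega_{ij}\,\partial_if\,\partial_jg$ on $S$. The ideal
$I$ is {\it coisotropic} if $\{I,I\}\subset I$.

\begin{thm}\label{cois} Let $I\subset\m^2$. The module $M(I,\omega)$ is
quasi-isomorphic to the equivariant model of an almost free $T$--action on a
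finite complex if and only if $I$ is coisotropic.
\end{thm}

\pf We use the classical description of square-zero extensions by classes
which vanish on Koszul relations (\cite{LS}). Let $R=\bigoplus R_i$ be the
minimal Tate resolution of $Q$. It is a free graded commutative algebra over
$R_0=S$. Choose a quasi-isomorphism of $S$--algebras
$\rho:R\to\widetilde Q$ over $Q$ which preserves the homological degree. Put
$\delta=\epsilon\,\omega\,\rho$. This $S$--linear map vanishes on $R_i$ for
$i\ne2$, and $M(I,\omega)$ is quasi-isomorphic to
$$A=R\oplus\eta Q\,,\qquad D(a+\eta b)=da+\eta\,\delta a\,.$$
For homogeneous $f\in I$ choose $y_f\in R_1$ with $dy_f=f$, and write
$\rho(y_f)=\sum c_iz_i$. Then $\sum c_i\,(x_i\ot1-1\ot x_i)=f\ot1$.
Differentiating in the first factor we find $\epsilon(c_i)=\partial_if$ in
$Q$. Hence
\begin{equation}\label{pois}
D(y_fy_g)=fy_g-gy_f+\eta\,\{f,g\}\,.
\end{equation}

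Suppose $I$ is coisotropic. Then $\delta$ vanishes on $R_1\cdot R_1$, so it
is a derivation $R\to Q$. Thus $A$ is a commutative dg algebra in which
$\eta Q$ is an ideal of square zero. It is realized by \ref{real}. The
rescaling made there multiplies $\omega$ by a nonzero constant, which can be
absorbed in $\eta$.

Conversely, let $f,g\in I$. In any module quasi-isomorphic to $A$ take a
cocycle $u$ generating $H^0$, and cochains with $Da_f=fu$, $Da_g=gu$. Since
$I$ kills the cohomology, the class of $fa_g-ga_f$ depends only on the class
of $u$. In an algebra we may take $u=1$, and then $fa_g-ga_f=D(a_fa_g)$. In
$A$ this class equals $-\eta\{f,g\}$ by (\ref{pois}). Hence
$\{f,g\}\in I$.\eop

\begin{ex}\rm The ideal $\m^2$ is coisotropic. Let $r=2n$, let $\omega$ be
nondegenerate and let $X$ realize $M(\m^2,\omega)$. We have
$\Tor^S(S/\m^2,\Q)=\Q\oplus N$. Here $N$ is a quotient of $r$ copies of
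$\Lambda(z_1,\dots,z_r)$, compatibly with $\omega$, and
$\dim N=(r-1)2^r+1$. The dimension of $H^*(X)$ is twice that of the cokernel
of $\omega$ on $\Q\oplus N$. Therefore
$$\dim H^*(X)\le2+2r\binom{r+1}n=O(\sqrt r\,2^r)\,,$$
whereas $\dim\Tor^S(H^*_T(X),\Q)=(r-1)2^{r+1}+4$. For large $r$ almost all of
the Eilenberg--Moore spectral sequence cancels.
\end{ex}

\section{A test line bundle}

Fix an identification $F=S\ot H^*(X)$ as in \S2. What follows holds for every
such choice.

\begin{df}\rm A {\it chain of length $j$ ending in $n$} is a sequence
$0=n_0<n_1<\dots<n_j=n$ such that all the components
$H^{n_i}(X)\to S\ot H^{n_{i-1}}(X)$ of $D$ are nonzero. Let $a_j$ be the
least end of a chain of length $j$, or $\infty$ if there is none. Put
$$C_j=\max(1,d_j/a_j)\,,\qquad C=\max(C_1,\dots,C_r)\,.$$
We call $C$ the {\it spread}.
\end{df}

A chain of length $j$ can end in $n$ only if $n\equiv j$ mod $2$.

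\begin{pr}\label{test} Let $0\le m\le r-1$ and
$0<t_1\le\dots\le t_{m+1}<1$. Suppose that for $1\le j\le m+1$ the end $n$ of
every chain of length $j$ satisfies $n+j\ge t_j(d_r+r)$. Then
$$\dim H^*(X)\ \ge\ \frac{t_1\cdots t_m}{2r}\,
\exp\big(2(r-1-m)\sqrt{t_{m+1}}\big)\,.$$
\end{pr}

\pf We may assume that $r\ge2$. Approximating from below, we may also assume
that the $t_j$ are rational. Let $z_1,\dots,z_{r-1}$ be positive rational
numbers with a common denominator $N$. On $Y=(\PP^1)^{r-1}$ consider the line
bundles
$$L={\cal O}(N,\dots,N)\,,\qquad U={\cal O}(Nz_1-1,\dots,Nz_{r-1}-1)\,.$$
By the K\"unneth formula, for an integer $t$ the cohomology of $U\ot L^{-t}$
is concentrated in degree $\#\{i:z_i<t\}$. Its dimension is $N^{r-1}|p(t)|$,
where $p(t)=\prod_i(z_i-t)$.

Multiplication of binary linear forms is a morphism $Y\to\PP^{r-1}$. Precede
it by the $N$-th power map on each factor. We obtain sections $x_1,\dots,x_r$
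of $L$ without common zeros. With their help every finitely generated free dg
module $E=S\ot W$ gives a complex of vector bundles
$${\cal E}^q=\bigoplus_{n\equiv q\ (2)}W^n\ot L^{(q-n)/2}\,,\qquad
q\in{\bf Z}\,.$$
Let $\Gamma(E)$ be the total \v Cech complex of ${\cal E}\ot U$ for a finite
affine cover of $Y$. For $E=K(x_1^k,\dots,x_r^k)$ the complex $\cal E$ is
exact, so $\Gamma(E)$ is acyclic. By the definition of $d_r$, the inclusion
$S\to F_{\le d_r}$ factors through such a Koszul complex. Hence every element
of $H^0(Y,U)$ is a coboundary in $\Gamma(F_{\le d_r})$.

Contract the \v Cech complex of each line bundle onto its cohomology, with
inclusion $\iota$, projection $\pi$ and homotopy $h$. Regard $D$ as a
perturbation of the \v Cech differential. It is nilpotent, since it lowers
the index $n$. By the perturbation lemma $\Gamma(F_{\le d_r})$ is homotopy
equivalent to the sum of these cohomology groups, with the differential
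$$\sum_{l\ge1}\pm\,\pi D(hD)^{l-1}\iota\,.$$
The equivalence is the identity on $H^0(Y,U)$, because $D$ vanishes for
$n=0$. The $l$-th term lowers the \v Cech degree by $l-1$. Its component from
the index $n$ to the index $0$ vanishes unless some chain of length $l$ ends
in $n$. All of $H^0(Y,U)$ lies in the image of this differential. We conclude
that
\begin{equation}\label{count}
N^{r-1}p(0)\le\sum_{(n,l)}\dim H^n(X)\cdot
\dim H^{l-1}\big(Y,U\ot L^{-(n+l)/2}\big)\,.
\end{equation}
The sum runs over the pairs with $n\le d_r$ and $1\le l\le r$ for which a
chain of length $l$ ends in $n$.

Put $b=(d_r+r)/2$ and choose $z_j=t_jb$ for $j\le m$. Consider a term of
(\ref{count}) and let $t=(n+l)/2$. If $l\le m$, then $t\ge z_l$. So either
$p(t)=0$, or the cohomology lies in degree at least $l$. In both cases the
term vanishes. If $l>m$, the initial part of the chain shows that
$t_{m+1}b\le t\le b$. Consequently
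$$p(0)\le r\,\dim H^*(X)\max_{t_{m+1}b\le t\le b}|p(t)|\,.$$
By continuity this holds for arbitrary positive real values of the remaining
$k=r-1-m$ roots. Take for them the Chebyshev nodes of the interval
$[t_{m+1}b,b]$. On this interval $|z_j-t|/z_j\le1/t_j$ for $j\le m$. With
$v=\sqrt{t_{m+1}}$ and the Chebyshev polynomial $T_k$ we get
$$\frac{p(0)}{\max|p(t)|}\ge t_1\cdots t_m\,T_k\Big(\frac{1+v^2}{1-v^2}\Big)
\ge\frac{t_1\cdots t_m}2\Big(\frac{1+v}{1-v}\Big)^k
\ge\frac{t_1\cdots t_m}2\,e^{2kv}\,.$$
\eop

\section{Exponential bounds}

Proposition \ref{test} does not use the product. It compares short chains
with the last Koszul degree $d_r$, and for a general module $d_r$ is not
controlled by the earlier Koszul degrees. Inequality (\ref{chord}) supplies
this control. Parts (a) and (c) below form Theorem B.

\begin{thm} Let $T$ act almost freely on a connected finite complex $X$ of
dimension $n$.

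\noindent{\rm(a)} If $C$ is the spread, then
$$\dim H^*(X)\ge\frac1{3r}\exp\Big(\frac r{24\,C\ln2C}\Big)\,.$$
{\rm(b)} For each $1\le j\le r$
$$\dim H^*(X)\ge\frac1{2r\,(2n)^{j-1}}
\exp\Big((r-j)\sqrt{\frac{2j}{C_j\,r}}\,\Big)\,.$$
{\rm(c)} If $X$ has cohomology in exactly $r+s$ positive degrees, then
$$\dim H^*(X)\ge\frac{e^{r/17}}{3r\,(3n)^s}\,.$$
\end{thm}

\pf We begin with a numerical estimate. For $K\ge2$ put
$$u=\frac1{10K\ln K}\,,\qquad m_0=\lfloor Ku^2r\rfloor\,.$$
Then $u<0.073$, $m_0\le ur$ and $(m_0+1)/(Kr)>u^2$. The inequality
$1+2\ln(10K\ln K)\le10\ln K$ holds for $K=2$, and the difference of its sides
increases with $K$. It says that $Ku\ln(e/u^2)\le1$. We have
$m_0!\ge(m_0/e)^{m_0}$, and the function $x\ln(eKr/x)$ increases on $(0,Kr]$.
Hence
\begin{equation}\label{num}
\prod_{i=1}^{m_0}\frac i{Kr}\ \ge\ \exp\big(-Ku^2r\ln(e/u^2)\big)\ \ge\
e^{-ur}\,.
\end{equation}

(a) Let $K=2C$. By (\ref{chord})
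$$a_j+j\ \ge\ \frac{d_j+j}C\ \ge\ \frac j{Kr}\,(d_r+r)\,.$$
So Proposition \ref{test} applies with $m=m_0$ and $t_j=j/(Kr)$. Together
with (\ref{num}) it gives
$$\dim H^*(X)\ge\frac1{2r}\exp\big(2u(r-1-ur)-ur\big)
=\frac{e^{-2u}}{2r}\,e^{u(1-2u)r}\ge\frac1{3r}\,e^{5ur/6}\,.$$
This is the stated bound.

(b) By Proposition \ref{nec} we have $r\le d_r\le n$. So the hypothesis of
Proposition \ref{test} always holds with $t_i=1/(2n)$. Take $m=j-1$, use this
value for $i<j$, and put $t_j=\max\big(1/(2n),\,j/(2C_jr)\big)$. The last
choice is allowed by (\ref{chord}), as in (a).

(c) Let $\nu_1<\dots<\nu_{r+s}$ be the positive degrees in which $X$ has
cohomology. Clearly $a_j\ge\nu_j$. The $r-i+1$ numbers $d_i<\dots<d_r$ are
among these degrees, so $\nu_{s+i}\ge d_i$. Take $K=2$ and $m=s+m_0$. If
$m\ge r$, then $s\ge0.9r$ and the asserted bound is less than $1$. Otherwise
(\ref{chord}) allows us to apply Proposition \ref{test} with
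$$t_1=\dots=t_s=\frac1{2n}\,,\qquad t_{s+i}=\frac i{2r}\,.$$
Compared with the estimate in (a) we lose the factor $(2ne^{2u})^s\le(3n)^s$.
Finally $5u/6=1/(24\ln2)>1/17$.\eop

\begin{re}\rm Part (b) requires control of only one step. Suppose $\dim X$ is
bounded by a fixed power of $r$, and $C_j$ is bounded for
$j=\lfloor r/\ln^3r\rfloor$. Then $\ln\dim H^*(X)$ is at least a constant
multiple of $r/\ln^{3/2}r$ for large $r$. On the other hand, Theorem A shows
that the Koszul degrees obey no further restrictions. To remove the
dependence on the spread one needs a finer invariant of the product.
\end{re}

\end{document}
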